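\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_p}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{A short proof of Chang's theorem on progressions in multiplicative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

{\it Chang proved that if $G$ is a multiplicative subgroup of $\F$ with
$|G|>p^{1-\kappa(r)}$ and $p$ is large, then every subset of $G$ of fixed positive
relative density contains an arithmetic progression of length $r$. We deduce this
directly from the theorems of Szemer\'edi and Weil. In place of the relative
Szemer\'edi theorem, with its dense model theorem and counting lemma, we use one
explicit polynomial in dual functions.}

\bigskip

\noindent{\bf\large Introduction.}

By an {\it $r$-progression} in the prime field $\F$ we mean a sequence
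$x+d,\dots,x+rd$. It is {\it non-trivial} if $d\neq0$. The purpose of this note is
to give a short proof of the following theorem of Chang \cite{C}.

\medskip

\noindent{\bf Theorem 1.} {\it Fix an integer $r\ge1$ and $\delta>0$, and put
$\kappa=\frac1{r\,2^{r}}$. If $p$ is a large enough prime and $G<\F^*$ is a subgroup
with
\begin{equation}\label{size}
|G|>p^{1-\kappa},
\end{equation}
then every $A\subset G$ with $|A|>\delta|G|$ contains a non-trivial
$r$-progression.}

\medskip

This includes the statement in \cite{C}, where $\kappa=\frac1{r\,2^{r+1}}$. (The
factor $2$ is incidental.) The cases $r\le2$ are obvious, so we assume $r\ge3$.
We quote two results only: Weil's bound for character sums, and Szemer\'edi's theorem
in its original form. The latter is unavoidable, being equivalent to the case
$G=\F^*$.

The proof uses one property of $G$. Let $n=(p-1)/|G|$. Every function defined on
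$\F^*$ will be given the value $0$ at $0$. Put
$$u=n\,\mathbb I_G-1\quad\text{on }\F^*,$$
and call $f:\F^*\to\mathbb R$ {\it admissible} if $|f|\le2+u$. For example, $u$,
$n\,\mathbb I_A$ and all $f:\F^*\to[-1,1]$ are admissible. We count progressions with
$$\Lambda(f_1,\dots,f_r)=2^{-r}\,\E_{x,d}\prod_{j=1}^rf_j(x+jd).$$
Given $i$ and admissible functions $f_j$ $(j\ne i)$, the {\it dual function} at
position $i$ with these {\it inputs} is
$$\phi(x)=2^{-r}\,\E_d\prod_{j\ne i}f_j\big(x+(j-i)d\big),\qquad x\in\F^*.$$
Thus for every admissible $f_i$,
\begin{equation}\label{dual}
\Lambda(f_1,\dots,f_r)=\langle f_i,\phi\rangle .
\end{equation}

\medskip

\noindent{\bf Proposition 2.} {\it Assume \eqref{size}, with $p$ large. Then every
dual function takes values in $[-1,1]$. Moreover, for each fixed $m$,
$$\langle u,\phi_1\cdots\phi_m\rangle=o(1)$$
uniformly over all dual functions $\phi_1,\dots,\phi_m$.}

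\medskip

So a polynomial in dual functions has nearly the same mean on $G$ as on $\F$. If $A$
has few progressions, we write down such a polynomial,
$$g=(1-\phi_1)^{m_1}\cdots(1-\phi_r)^{m_r},$$
which lies in $[0,1]$, is close to $1$ on most of $A$, and has few progressions. Its
mean on $G$, and hence on $\F$, is then at least about $\delta$. This contradicts
Szemer\'edi's theorem.

\smallskip

Chang's proof verifies the linear forms condition for $n\,\mathbb I_G$ and then quotes
the relative Szemer\'edi theorem of Green and Tao \cite{GT}, in the stronger form due
to Conlon, Fox and Zhao \cite{CFZ1}. The simplest proof of that theorem known to us is
Zhao's \cite{Z}. (See also \cite{CFZ2}.) It combines the dense model theorem, proved
by hyperplane separation and polynomial approximation \cite{G}, \cite{RTTV}, with a
counting lemma for sparse hypergraphs. Our $g$ has only to cover $A$, not to
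approximate it, and for this reason neither result is needed. Nor is the linear forms
condition.

\smallskip

Several ideas are taken from earlier work. Statements like Proposition 2 originate in
\cite[\S6]{GT}. (See also \cite{CG} and \cite[\S5]{TZ}.) Lemma 1.1 is the argument
used by Babai, Nisan and Szegedy \cite{BNS} for the quadratic character. Zhao \cite{Z}
observed that dual functions with bounded inputs can be multiplied at no cost, and a
power saving is traded against the size of the inputs in \cite{CFZ3}. Step 3 of \S1 is
a form of the densification method of \cite{CFZ1}. The function $g$ plays the role of
a container in the sense of \cite{BMS} and \cite{ST}. For random sets, Nenadov
\cite{N} has recently used container ideas to build dense models one part at a time.
We have not seen the construction of $g$ elsewhere.

\medskip

\noindent{\bf\large Notations.}
In an average $\E$ every scalar variable runs over all of $\F$, and
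$\langle f,g\rangle=\E_xf(x)g(x)$. We write $\mathbb I_S$ for the indicator of a set
$S$, and $s=r-1$. Constants in $O(\cdot)$ depend on $r$ only. A term $o(1)$ tends to
$0$ as $p\to\infty$, uniformly in $G$, $A$ and the functions involved. Note that
$$n<p^\kappa,\qquad -1\le u\le n-1,\qquad u(0)=0,\qquad \E u=0.$$

\section{Dual functions on multiplicative groups.}

This section contains the proof of Proposition 2. We use Weil's bound in the following
form. (See \cite[Theorem 5.41]{LN}, writing the $\chi_j$ as powers of one character of
order $p-1$.)

\medskip

\noindent{\bf Theorem W.} {\it Let $k\ge1$, let $\chi_1,\dots,\chi_k$ be non-trivial
characters of $\F^*$, and let $\ell_1,\dots,\ell_k\in\F[x]$ have degree one and
distinct roots. Then
$$\Big|\sum_{x\in\F}\chi_1(\ell_1(x))\cdots\chi_k(\ell_k(x))\Big|\le(k-1)\sqrt p.$$}

The function $u$ is the sum of the $n-1$ non-trivial characters that equal $1$ on $G$.
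Hence for such $\ell_1,\dots,\ell_k$,
\begin{equation}\label{weil}
\big|\E_x\,u(\ell_1(x))\cdots u(\ell_k(x))\big|\le k\,n^kp^{-1/2}.
\end{equation}

\medskip

\noindent{\bf Lemma 1.1.} {\it Let $b_1,\dots,b_s:\F^s\to[-1,1]$, where
$b_j({\bf x})$ does not depend on $x_j$. Then
$$\E_{\bf x}\,u(x_1+\dots+x_s)\,b_1({\bf x})\cdots b_s({\bf x})
=O\big(n\,p^{-1/2^s}\big).$$}

\noindent{\bf Proof.} Write $U({\bf x})=u(x_1+\dots+x_s)$, and for $0\le k\le s$ let
$$S_k=\E_{{\bf x},h_1,\dots,h_k}\prod_{\omega\in\{0,1\}^k}
(Ub_{k+1}\cdots b_s)\big({\bf x}+(\omega_1h_1,\dots,\omega_kh_k,0,\dots,0)\big).$$
We must bound $S_0$. The copies of $b_k$ in $S_{k-1}$ can be taken outside the average
over $x_k$. Cauchy--Schwarz in the other variables then removes them and gives
$S_{k-1}^2\le S_k$. Therefore
$$S_0^{2^s}\le S_s=\E_{{\bf h}\in\F^{s-1}}
\Big(\E_x\prod_{\omega\in\{0,1\}^{s-1}}u(x+\omega\cdot{\bf h})\Big)^2 .$$
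When the numbers $\omega\cdot{\bf h}$ are distinct, the square is $O(n^{2^s}/p)$ by
\eqref{weil}. The remaining ${\bf h}$ form a proportion $O(1/p)$ of $\F^{s-1}$, and
for them the square is at most $n^{2^s}$. So $S_s=O(n^{2^s}/p)$. $\quad\square$

\medskip

\noindent{\bf Proof of Proposition 2.} After its inputs are renumbered, a dual
function has the form
\begin{equation}\label{form}
\phi(x)=2^{-r}\,\E_d\prod_{j=1}^sf_j(x+a_jd),\qquad x\ne0,
\end{equation}
with $a_1,\dots,a_s\in\F^*$ distinct.

\medskip

\noindent{\it Step 1. Dual functions are bounded.} For $x\ne0$ the polynomials
$x+a_jd$ in the variable $d$ have distinct roots. Expanding the product and using
\eqref{weil}, we get
$$2^r|\phi(x)|\le\E_d\prod_{j=1}^s\big(2+u(x+a_jd)\big)=2^s+O(n^sp^{-1/2}).$$
Since $s\kappa<\frac12$, this gives $|\phi|\le1$ for large $p$.

\medskip

\noindent{\it Step 2. Products with few large inputs.} Call an input $f$ {\it large}
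if $\max|f|>1$. Let $\epsilon_t$ be the supremum of $|I|$, where
$$I=\langle u,\phi_1\cdots\phi_m\rangle,$$
over all $m\ge1$ and all dual functions $\phi_1,\dots,\phi_m$ such that at most $t$ of
their $ms$ inputs are large. It suffices to show that $\epsilon_t=o(1)$ for every
fixed $t$.

In \eqref{form}, put $x=x_1+\dots+x_s$ and replace $d$ by $d-\sum_kx_k/a_k$. The
$j$-th factor becomes
$$f_j\Big(a_jd+\sum_{k=1}^s\Big(1-\frac{a_j}{a_k}\Big)x_k\Big),$$
which does not depend on $x_j$. Do this for each $\phi_l$, with its own variable
$d_l$, and let $b_j$ be the product of the $j$-th factors of $\phi_1,\dots,\phi_m$.
The restriction $x\neq0$ can be ignored because $u(0)=0$. Each large input is bounded
by $2n$. After dividing each of them by $2n$, we may apply Lemma 1.1 for fixed
$d_1,\dots,d_m$ and then average. Hence $\epsilon_t=O\big((2n)^t\,n\,p^{-1/2^s}\big)$.
Since $2s+1=2r-1$ and $1/2^s=2r\kappa$,
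\begin{equation}\label{base}
\epsilon_0\le\epsilon_{2s}=O\big(n^{2r-1}p^{-2r\kappa}\big)=O(p^{-\kappa}).
\end{equation}

\medskip

\noindent{\it Step 3. Removing a large input.} Suppose $I$ has at least one and at
most $t$ large inputs. Say $\phi_1$ is the dual function at position $i$ with inputs
$f_k$ $(k\ne i)$, and $f_j$ is large. Put
$$f_i=u\,\phi_2\cdots\phi_m,$$
which is admissible by Step 1. Let $\psi$ be the dual function at position $j$ with
inputs $f_k$ $(k\ne j)$. By \eqref{dual},
$$I=\langle f_i,\phi_1\rangle=\Lambda(f_1,\dots,f_r)=\langle f_j,\psi\rangle.$$
As $|f_j|\le2+u$ and $\E(2+u)=2$, Cauchy--Schwarz gives
$$I^2\le2\,\langle2+u,\psi^2\rangle
=4\langle\psi,\psi\rangle+2\langle u,\psi^2\rangle.$$
The product $\psi^2$ has only $2s$ inputs, so
$\langle u,\psi^2\rangle\le\epsilon_{2s}$. By \eqref{dual} again,
$$\langle\psi,\psi\rangle=\Lambda(f_1,\dots,f_{j-1},\psi,f_{j+1},\dots,f_r)
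=\langle u,\phi_1'\phi_2\cdots\phi_m\rangle,$$
where $\phi_1'$ is $\phi_1$ with the input $f_j$ replaced by $\psi$. By Step 1, $\psi$
is admissible and not large, so $\langle\psi,\psi\rangle\le\epsilon_{t-1}$. Thus
$$I^2\le4\epsilon_{t-1}+2\epsilon_{2s}.$$
By \eqref{base} and induction on $t$, we have $\epsilon_t=o(1)$ for every fixed $t$.
$\quad\square$

\section{Progressions in dense subsets of multiplicative groups.}

We now deduce Theorem 1 from Proposition 2 and Szemer\'edi's theorem \cite{Sz}.

\medskip

\noindent{\bf Theorem Sz.} {\it For $r\ge3$ and $\alpha>0$ there is a positive integer
$N=N(r,\alpha)$ such that every subset of $\{1,\dots,N\}$ with more than $\alpha N$
elements contains $r$ distinct integers in arithmetic progression.}

\medskip

Fix $N=N(r,\delta/2)$. The next lemma is the usual averaging argument of Varnavides
\cite{V}.

\medskip

\noindent{\bf Lemma 2.1.} {\it If $p>N$ and $g:\F\to[0,1]$, then
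$$\E g\le\frac\delta2+2^rN^2\Lambda(g,\dots,g).$$}

\noindent{\bf Proof.} Let $P$ run over the $r$-element progressions in
$\{1,\dots,N\}$, of which there are at most $N^2$. By Theorem Sz,
$$\frac1N\sum_{k=1}^Ny_k\le\frac\delta2+\sum_P\prod_{k\in P}y_k$$
for ${\bf y}\in\{0,1\}^N$. Both sides are affine in each $y_k$, so the inequality
holds on $[0,1]^N$. Take $y_k=g(x+kd)$ and average over $x,d$. The left side becomes
$\E g$. The common difference of $P$ is invertible modulo $p$, so each product becomes
$2^r\Lambda(g,\dots,g)$. $\quad\square$

\medskip

\noindent{\bf Proof of Theorem 1.} Let $f=n\,\mathbb I_A$, so that $0\le f\le1+u$ and
$\E f\ge\delta-o(1)$. Fix an integer $M\ge4(r+2^rN^2)/\delta$, and put $m_i=M^{r+1-i}$
for $0\le i\le r$. Suppose $A$ has no non-trivial $r$-progression. Then only $d=0$
contributes to $\Lambda(f,\dots,f)$, which is therefore at most $n^r/p=o(1)$. In
particular, for large $p$,
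\begin{equation}\label{few}
\Lambda(f,\dots,f)\le\frac1{m_0}.
\end{equation}

We replace the $r$ copies of $f$ one at a time. For $i=1,\dots,r$ in turn, let
$\phi_i$ be the dual function at position $i$ whose inputs are $g_1,\dots,g_{i-1}$ in
the earlier positions and $f$ in the later ones, and define
$$g_i=(1-\phi_i)^{m_i}\quad\text{on }\F^*.$$
Inductively the inputs are admissible and non-negative, so $\phi_i$ and $g_i$ take
values in $[0,1]$ by Proposition 2. Let $g=g_1\cdots g_r$.

First, $g$ has few progressions. Since $y(1-y)^m\le1/m$ on $[0,1]$,
\begin{equation}\label{step}
\Lambda(g_1,\dots,g_i,f,\dots,f)=\langle g_i,\phi_i\rangle\le\frac1{m_i}
\qquad(1\le i\le r).
\end{equation}
Hence $\Lambda(g,\dots,g)\le\Lambda(g_1,\dots,g_r)\le1/M$, and Lemma 2.1 gives
\begin{equation}\label{upper}
\E g\le\frac\delta2+\frac{2^rN^2}M.
\end{equation}

Second, $g$ is close to $1$ on most of $A$. Since $1-(1-y)^m\le my$ on $[0,1]$, it
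follows from \eqref{few} and \eqref{step} that
$$\langle f,1-g_i\rangle\le m_i\langle f,\phi_i\rangle
=m_i\,\Lambda(g_1,\dots,g_{i-1},f,\dots,f)\le\frac{m_i}{m_{i-1}}=\frac1M.$$
As $1-g\le\sum_i(1-g_i)$, we obtain $\langle f,g\rangle\ge\E f-r/M$.

Finally, on $\F^*$ the function $g$ is a polynomial in $\phi_1,\dots,\phi_r$ whose
degree and coefficients depend only on $r$ and $\delta$. By Proposition 2, and by
$\E u=0$ for the constant term, $\langle u,g\rangle=o(1)$. Therefore
$$\E g=\langle1+u,g\rangle-o(1)\ge\langle f,g\rangle-o(1)\ge\delta-\frac rM-o(1).$$
With \eqref{upper} and the choice of $M$, this gives $\delta/2\le\delta/4+o(1)$, which
is false for large $p$. $\quad\square$

\medskip

\noindent{\bf Remark 2.1.} The absence of progressions was used only through
\eqref{few}. So in fact $\Lambda(f,\dots,f)>M^{-r-1}$ for every $A$ as in Theorem 1.
Thus, as with the method of \cite{C}, the number of non-trivial $r$-progressions in
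$A$ is at least $c\,(|G|/p)^r\,p^2$ for some $c=c(r,\delta)>0$.

\end{document}
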